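\documentclass[11pt,reqno,tbtags]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bbR{\mathbb R}
\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\newcommand\dd{\,\textup{d}}
\newcommand\bex{B_{\textup{ex}}}
\newcommand\cex{C_{\textup{ex}}[0,1]}
\newcommand\cbex{C^\beta_{\textup{ex}}[0,1]}
\newcommand\kex{K_{\textup{ex}}}
\newcommand\cE{\mathcal E}
\newcommand\normoo[1]{\|#1\|_\infty}

\begin{document}

\title[Tails of excursion functionals by truncation]
{Right tails of homogeneous functionals of Brownian excursion:
a proof by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fill and Janson found the logarithmic asymptotics of the right tail of
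any continuous, nonnegative, positively homogeneous functional of the
Brownian excursion. We give a short proof of their theorem that uses
neither large deviation theory nor Gaussian concentration. Truncating
the coefficients in L\'evy's series splits a Brownian bridge into a
path bounded by a deterministic constant and a path of finite energy.
The energy is a sum of independent terms, and a single one-dimensional
integral bounds its tail with the sharp exponent. The same argument
covers functionals that are continuous only in a H\"older norm.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

The height, the total path length and the Wiener index of a conditioned
Galton--Watson tree converge in distribution after rescaling, and each
limit is a positively homogeneous functional $X=\Phi(\bex)$ of a
Brownian excursion; see Aldous \cite{Aldous} for the underlying theory.
Fill and Janson \cite{FJ} showed that for all such continuous
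nonnegative $\Phi\not\equiv0$,
\[
\P(X>x)=\exp\bigl[-(1+o(1))\,x^2/(2\gamma^2)\bigr],\qquad x\to\infty,
\]
where $\gamma$ is the maximum of $\Phi$ over the excursions $f$ with
energy $\int_0^1|f'|^2$ at most $1$. Special cases had been found by
Cs\"org\H{o}, Shi and Yor \cite{CSY} and by Janson and Chassaing
\cite{JC}.

The proof in \cite{FJ} starts from Schilder's theorem \cite{Schilder}.
Three applications of the contraction principle carry it to the
Brownian bridge, to the excursion (where the large deviation principle
is due to Serlet \cite{Serlet}), and finally to $X$. For functionals
that are continuous only in a H\"older norm, an exponential tightness
argument is added. Later work on related questions also passes through a
large deviation principle for the excursion: see Dort, Goldschmidt and
Miermont \cite{DGM} for stable excursions and Le Gall \cite{LeGall} for
the continuum random tree.

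The purpose of this note is to prove the theorem directly. As in
\cite{FJ}, we regard $\bex$ as the modulus of a three-dimensional
Brownian bridge. We expand the bridge in L\'evy's series, with
independent standard normal coefficients $Z_i$, and truncate each $Z_i$
at a fixed level $\pm b_i$. If the $b_i$ grow at a suitable rate, the
truncated coefficients produce a path bounded by a constant, which a
homogeneous functional does not notice at a large scale. The parts cut
off produce a path of energy $D^2=\sum_i(|Z_i|-b_i)_+^2$, and
\[
\E e^{D^2/2}\le\prod_i\bigl(1+e^{-b_i^2/2}\bigr)<\infty .
\]
Markov's inequality then gives the upper bound with the right constant.
The lower bound is a second product over the same coordinates. The only
facts about Brownian paths that we quote are the two classical
representations just mentioned, and neither involves a tail estimate.

\begin{remark}\label{Rcredit}
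The argument borrows from two known proofs of Schilder's theorem.

Baldi, Ben Arous and Kerkyacharian \cite{BBK} work with the coefficients
of L\'evy's series, by means of Ciesielski's isomorphism
\cite{Ciesielski}; see also Andresen, Imkeller and Perkowski \cite{AIP}.
This approach computes the exponential rate of every ball, proves
exponential tightness, and combines the two by a covering argument. We
use the same coordinates and Ciesielski's estimates for the series, but
none of these three steps.

The second proof, for which see Ben Arous and Ledoux \cite{BL} and
Ledoux \cite[Chapter 4]{Ledoux}, enlarges a fixed set by a large
Cameron--Martin ball. Its upper bound comes from Borell's isoperimetric
inequality \cite{Borell}, and its lower bound from the Cameron--Martin
formula for a symmetric set. We follow this outline, and our lower bound
is the usual one, written out in coordinates. Our observation is that
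the fixed set may be taken to be a box, and that for a box the
isoperimetric inequality can be replaced by the elementary integral
\eqref{one} below.

The map $z\mapsto\operatorname{sign}(z)(|z|-b)_+$ is the soft
thresholding of Donoho and Johnstone \cite{DJ}, and bounding an
exponential moment of the distance to a set one coordinate at a time is
a standard idea in concentration of measure; see, e.g., Maurey
\cite{Maurey}.
\end{remark}

Section~\ref{Stheorem} contains the statements. Section~\ref{Sbox}
gives the two estimates for a box, and Section~\ref{Sproof} deduces the
theorems from them.

\section{The theorem of Fill and Janson}\label{Stheorem}

\subsection{Some notation}

Let $\cex$ be the set of continuous functions $f:[0,1]\to[0,\infty)$
with $f(0)=f(1)=0$, with the metric given by the supremum norm
$\normoo{\cdot}$. The normalized Brownian excursion $\bex$ is a random
element of this space. Put
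\[
\kex:=\Bigl\{f\in\cex:\ f\text{ is absolutely continuous and }
\int_0^1|f'(t)|^2\dd t\le1\Bigr\}.
\]
A functional $\Phi$ is \emph{positively homogeneous} if
$\Phi(\lambda f)=\lambda\Phi(f)$ for all $f$ and all $\lambda\ge0$. We
write $|\cdot|$ for the Euclidean norm and $y_+:=\max(y,0)$.

\subsection{The main result}

The following is \cite[Theorem 2.1]{FJ}.

\begin{theorem}\label{T1}
Suppose that $\Phi:\cex\to[0,\infty)$ is continuous, positively
homogeneous and not identically zero, and put $X:=\Phi(\bex)$. Then the
maximum
\begin{equation}\label{gamma}
\gamma:=\max_{f\in\kex}\Phi(f)
\end{equation}
is attained, $0<\gamma<\infty$, and
\begin{alignat}{2}
-\ln\P(X>x)&\sim\frac{x^2}{2\gamma^2},&\qquad&x\to\infty,\label{a}\\
\ln\E e^{tX}&\sim\frac{\gamma^2t^2}{2},&&t\to\infty,\label{b}\\
(\E X^r)^{1/r}&\sim\gamma\sqrt{r/e},&&r\to\infty.\label{c}
\end{alignat}
\end{theorem}

\subsection{An extension}

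For $0<\beta<1$, let
$[f]_\beta:=\sup_{s\ne t}|f(t)-f(s)|/|t-s|^\beta$. Let $\cbex$ consist
of the $f\in\cex$ with $[f]_\beta<\infty$, with the metric given by the
norm $\normoo f+[f]_\beta$. We also prove the H\"older version
\cite[Theorem 2.4]{FJ}, in the following form.

\begin{theorem}\label{T2}
Let $0<\beta<1/2$, suppose that $\Phi:\cbex\to[0,\infty)$ is continuous
and positively homogeneous, and put $X:=\Phi(\bex)$. Then the maximum
\eqref{gamma} is attained. If $\gamma>0$, then \eqref{a}--\eqref{c}
hold. If $\gamma=0$, then $X=0$ a.s.
\end{theorem}

\begin{remark}
Here the assumption $\Phi\not\equiv0$ would not exclude $\gamma=0$. The
functional $\Phi(f):=\limsup_{t\downarrow0}t^{-\beta}f(t)$ is continuous
on $\cbex$ and equals $1$ at $f(t)=t^\beta(1-t)$, but it vanishes on
$\kex$, where $f(t)\le t^{1/2}$ by the Cauchy--Schwarz inequality. In
the H\"older version, the hypothesis that $\Phi$ is not identically zero
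must therefore be understood as referring to $\kex$.
\end{remark}

\section{Two estimates for a box}\label{Sbox}

Let $I$ be a countable set, and let $Z=(Z_i)_{i\in I}$ be independent
standard normal variables. Let $b_i\ge1$ be numbers such that
$p_i:=e^{-b_i^2/2}$ satisfy $\sum_ip_i<\infty$. The products
\[
c_+:=\prod_i(1+p_i),\qquad c_-:=\prod_i(1-p_i)
\]
are then finite and positive. Define the box and the ball
\[
Q:=\bigl\{v\in\bbR^I:|v_i|\le b_i\text{ for all }i\bigr\},\qquad
U:=\Bigl\{u\in\bbR^I:\sum_iu_i^2\le1\Bigr\}.
\]

\begin{lemma}\label{Lbox}
For every $\rho>0$ and every $u\in U$,
\begin{align}
\P(Z\notin\rho U+Q)&\le c_+e^{-\rho^2/2},\label{upper}\\
\P(Z\in\rho u+Q)&\ge c_-e^{-\rho^2/2}.\label{lower}
\end{align}
\end{lemma}

\begin{proof}
Let $\varphi$ be the standard normal density. For each $i$,
\begin{equation}\label{one}
\begin{split}
\E\bigl[e^{(|Z_i|-b_i)^2/2};\,|Z_i|>b_i\bigr]
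&=2\int_0^\infty e^{y^2/2}\varphi(b_i+y)\dd y\\
&=\sqrt{2/\pi}\;p_i\int_0^\infty e^{-b_iy}\dd y\le p_i.
\end{split}
\end{equation}
Hence $\E e^{(|Z_i|-b_i)_+^2/2}\le1+p_i$, and also
$\P(|Z_i|>b_i)\le p_i$.

Let $D^2:=\sum_i(|Z_i|-b_i)_+^2$. The point of $[-b_i,b_i]$ nearest to
$Z_i$ is at distance $(|Z_i|-b_i)_+$ from it, so $Z\in\rho U+Q$ if and
only if $D\le\rho$. By independence and monotone convergence,
$\E e^{D^2/2}\le c_+$. Markov's inequality gives \eqref{upper}.

For any real $a$, since $\varphi$ is even and $\cosh\ge1$,
\[
\P(|Z_i-a|\le b_i)
=e^{-a^2/2}\int_{-b_i}^{b_i}\cosh(ay)\,\varphi(y)\dd y
\ge e^{-a^2/2}(1-p_i).
\]
Taking $a=\rho u_i$ and multiplying over $i$ gives \eqref{lower}.
\end{proof}

We give $\bbR^I$ the topology of coordinatewise convergence. It is
metrizable, and each box $mQ$, $m>0$, is compact. The ball $U$ is closed
by Fatou's lemma and is contained in $Q$, so it too is compact. The
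union $\cE:=\bigcup_{m>0}mQ$ is a vector space. Since
$\rho U+Q\subseteq(\rho+1)Q$, \eqref{upper} shows that $Z\in\cE$ a.s.

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{Sproof}

For $j\ge0$ and $0\le k<2^j$, the Haar function $\chi_{jk}$ equals
$2^{j/2}$ on the left half of $[k2^{-j},(k+1)2^{-j})$, equals $-2^{j/2}$
on the right half, and vanishes elsewhere. These functions are an
orthonormal basis of $\{g\in L^2[0,1]:\int_0^1g=0\}$. The primitive
$s_{jk}(t):=\int_0^t\chi_{jk}$ is a tent over the same interval, with
height $2^{-j/2-1}$ and slopes $\pm2^{j/2}$. We use two classical
representations.

\begin{fact}[L\'evy, Ciesielski; see {\cite[Section 2.3]{KS}}]\label{F1}
If $Z_{jk}$ are independent standard normal vectors in $\bbR^3$, then
$\sum_j\sum_kZ_{jk}s_{jk}$ converges uniformly a.s., and its sum is a
three-dimensional Brownian bridge on $[0,1]$.
\end{fact}

(This is the usual series for Brownian motion $B$, in each coordinate,
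with the linear term $tB(1)$ removed.)

\begin{fact}[{\cite[Theorem XII.(4.2)]{RY}}]\label{F2}
The modulus of a three-dimensional Brownian bridge on $[0,1]$ has the
same distribution as $\bex$.
\end{fact}

Let $I$ be the set of triples $(j,k,l)$ with $j,k$ as above and
$l\in\{1,2,3\}$, so that $z\in\bbR^I$ is a family of vectors
$z_{jk}\in\bbR^3$. Fix $\alpha\in(0,1/2)$; any value will do for
Theorem~\ref{T1}. We apply Section~\ref{Sbox} with
\[
b_{jkl}:=2^{j(1/2-\alpha)},
\]
which is allowed because
$\sum_j3\cdot2^j\exp\bigl(-\tfrac12 2^{j(1-2\alpha)}\bigr)<\infty$.

Let $S_jz:=\sum_kz_{jk}s_{jk}$. If $z\in mQ$, then
$|z_{jk}|\le2m\,2^{j(1/2-\alpha)}$. The tents at level $j$ do not
overlap, and thus
\begin{equation}\label{level}
\normoo{S_jz}\le m\,2^{-j\alpha},\qquad z\in mQ.
\end{equation}
For $z\in\cE$ we may therefore define
\[
Sz:=\sum_{j\ge0}S_jz,\qquad Tz:=|Sz|\in\cex.
\]
By Facts \ref{F1} and~\ref{F2}, $TZ$ has the distribution of $\bex$.

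\begin{lemma}\label{LT}
The map $T$ is continuous from each box $mQ$ into $\cex$, and
$T(U)=\kex$.
\end{lemma}

\begin{proof}
Each $S_j$ is a linear function of finitely many coordinates, and by
\eqref{level} the series converges uniformly on $mQ$. Hence $S$ is
continuous there, and so is $T$.

By Parseval's identity for the Haar basis, $S(U)$ is the set of
absolutely continuous $g:[0,1]\to\bbR^3$ with $g(0)=g(1)=0$ and
$\int_0^1|g'|^2\le1$. For such $g$, the function $f:=|g|$ is absolutely
continuous with $|f'|\le|g'|$ a.e., so $f\in\kex$. Conversely, each
$f\in\kex$ is the modulus of $(f,0,0)\in S(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The function $F:=\Phi\circ T$ is positively homogeneous on $\cE$ and
continuous on each $mQ$, and we may take $X=F(Z)$. Since $U$ is compact
and $T(U)=\kex$, the maximum \eqref{gamma} exists and
$\gamma=\max_UF=F(u_*)$ for some $u_*\in U$. If $\gamma$ were $0$, then
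by homogeneity $\Phi$ would vanish on all piecewise linear functions in
$\cex$. These are dense, so $\Phi\equiv0$, which is excluded.

We claim that
\begin{equation}\label{key}
\frac{F(\rho u+v)}{\rho}=F\Bigl(u+\frac v\rho\Bigr)\to F(u)
\quad\text{as }\rho\to\infty,
\end{equation}
uniformly in $u\in U$ and $v\in Q$. For $\rho\ge1$, both $u$ and
$u+v/\rho$ lie in $2Q$, and their $i$th coordinates differ by at most
$b_i/\rho$. So \eqref{key} follows from the uniform continuity of $F$ on
the compact set $2Q$.

Fix $0<\gamma_-<\gamma<\gamma_+$. By \eqref{key}, for all large $\rho$,
\[
F\le\gamma_+\rho\ \text{ on }\rho U+Q,\qquad
F>\gamma_-\rho\ \text{ on }\rho u_*+Q.
\]
Now \eqref{upper} with $\rho=x/\gamma_+$ and \eqref{lower} with
$\rho=x/\gamma_-$ give, for all large $x$,
\begin{equation}\label{sandwich}
c_-e^{-x^2/(2\gamma_-^2)}\le\P(X>x)\le c_+e^{-x^2/(2\gamma_+^2)}.
\end{equation}
Since $\gamma_\pm$ may be arbitrarily close to $\gamma$, this proves
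\eqref{a}.

With other positive constants in place of $c_\pm$, \eqref{sandwich}
holds for all $x\ge0$. Insert it into
\[
\E e^{tX}=1+\int_0^\infty te^{tx}\,\P(X>x)\dd x,\qquad
\E X^r=\int_0^\infty rx^{r-1}\,\P(X>x)\dd x.
\]
For $a>0$, completing the square and using Stirling's formula, we have
as $t,r\to\infty$
\begin{gather*}
\int_0^\infty te^{tx}e^{-x^2/(2a^2)}\dd x
\sim\sqrt{2\pi}\,at\,e^{a^2t^2/2},\\
\Bigl(\int_0^\infty rx^{r-1}e^{-x^2/(2a^2)}\dd x\Bigr)^{1/r}
=\sqrt2\,a\,\Gamma(1+r/2)^{1/r}\sim a\sqrt{r/e}.
\end{gather*}
Taking $a=\gamma_\pm$ and then letting $\gamma_\pm\to\gamma$ yields
\eqref{b} and \eqref{c}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Choose $\alpha\in(\beta,1/2)$. For $z\in mQ$, the function $S_jz$ has
Lipschitz constant at most $2m\,2^{j(1-\alpha)}$. Together with
\eqref{level}, this gives, for $h:=|t-s|>0$,
\[
|Tz(t)-Tz(s)|
\le2m\sum_{2^j\le1/h}2^{j(1-\alpha)}h+2m\sum_{2^j>1/h}2^{-j\alpha}
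\le Am\,h^\alpha,
\]
where $A$ depends only on $\alpha$. Thus $T$ maps $mQ$ into
$G_m:=\{f\in\cex:[f]_\alpha\le Am\}$. The inequality
\[
[g]_\beta\le[g]_\alpha^{\beta/\alpha}\,
\bigl(2\normoo g\bigr)^{1-\beta/\alpha},
\]
applied to differences, shows that uniform convergence within $G_m$
implies convergence in $\cbex$. Hence $\Phi$ is continuous for the
supremum norm on each of the closed sets $G_m$, and in particular it is
Borel measurable on their union. It follows that $F:=\Phi\circ T$ is
again continuous on each $mQ$, and that $X$ has the distribution of
$F(Z)$. As before, $\gamma=\max_UF$ is attained.

If $\gamma>0$, the proof of Theorem~\ref{T1} from \eqref{key} onward
applies unchanged, since it uses only these properties of $F$ and its
homogeneity. If $\gamma=0$, then by homogeneity $F$ vanishes at every
$z$ with finitely many nonzero coordinates. Such $z$ are dense in each
$mQ$, so $F=0$ on $\cE$ and $X=0$ a.s.
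\end{proof}

\begin{remark}
The proof also gives an error term when $\Phi$ in Theorem~\ref{T1} is
Lipschitz, as it is for the height, the total path length and the Wiener
index. By \eqref{level},
$\normoo{T(\rho u+v)-\rho Tu}\le\normoo{Sv}\le(1-2^{-\alpha})^{-1}$ for
$u\in U$ and $v\in Q$. Hence $F(\rho u+v)=\rho F(u)+O(1)$ uniformly, and
Lemma~\ref{Lbox} yields
$\ln\P(X>x)=-x^2/(2\gamma^2)+O(x)$.
\end{remark}

\end{document}
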